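\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aa}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
\newcommand{\ngo}{\mathfrak n}
\newcommand{\pg}{\mathfrak p}
\newcommand{\qg}{\mathfrak q}
\newcommand{\tg}{\mathfrak t}
\newcommand{\ug}{\mathfrak u}
\newcommand{\wg}{\mathfrak w}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Tc}{\mathcal T}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ri}{{\rm (i)}}
\newcommand{\rii}{{\rm (ii)}}
\newcommand{\riii}{{\rm (iii)}}
\newcommand{\riv}{{\rm (iv)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
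\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Homogeneous hypersymplectic manifolds and nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} We prove a structure theorem for homogeneous hypersymplectic manifolds of any dimension. If such a manifold is complete, a nilpotent group of automorphisms acts transitively on its universal cover. A compact locally homogeneous one is locally isomorphic to a space of this kind. We deduce that the unimodular hypersymplectic Lie algebras are exactly the twists of the nilpotent ones by semisimple derivations. The last two results also hold for hyperk\"ahler metrics of any signature. Finally, we construct an incomplete invariant hypersymplectic metric on a compact nilmanifold.

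\smallbreak\noindent\textbf{MSC.} 17B30, 53C26, 53C30, 53C50.

\section{Introduction}

A hypersymplectic structure on a $4n$-dimensional manifold consists of a complex structure $J$, a product structure $E$ anticommuting with $J$, and a neutral metric $g$ for which both are skew-symmetric and parallel. The notion is due to N.~Hitchin \cite{H}. It is the split counterpart of a pseudo-hyperk\"ahler structure, i.e. a hyperk\"ahler structure whose metric may be indefinite. In both geometries the metric is Ricci-flat.

A homogeneous Ricci-flat Riemannian manifold is flat, by a theorem of D.~Alekseevskii and B.~Kimel'fel'd \cite{AK}. The hypersymplectic situation is much richer. In \cite{A}, A.~Andrada classifies the left-invariant hypersymplectic structures in dimension 4. They live on four Lie algebras. Two of these are nilpotent, and their metrics are flat and complete. The other two are not unimodular, and their metrics, some of them non flat, are all incomplete.

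In higher dimensions many examples have been constructed. There are complete non flat metrics on 3-step and 4-step nilpotent groups \cite{AD,BGL}, non flat metrics on nilpotent groups of arbitrarily large step \cite{CG}, and structures on tangent and cotangent groups \cite{NB}. Symmetric spaces in the two geometries are studied in \cite{AC,ABCV,KO}. We know of no earlier structure theorem for the whole class of homogeneous spaces.

Our aim is to show that the theorem of Alekseevskii and Kimel'fel'd has a hypersymplectic version, in which ``flat'' is replaced by ``nilpotent''. Homogeneity always refers to maps preserving the whole structure. We call a simply connected manifold \emph{nil-homogeneous} if a nilpotent Lie group of such maps acts transitively on it. These spaces are diffeomorphic to $\RR^{4n}$, and their metrics are polynomial. We prove the following, in all dimensions and with no assumption on the group or on the isotropy.
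\begin{enumerate}
\item[\ri] \emph{The universal cover of a complete locally homogeneous hypersymplectic manifold is nil-homogeneous} (Theorem \ref{complete}). Only the geodesics in the leaves of the natural null foliations need to be complete, and for this weaker condition the converse holds.
\item[\rii] \emph{Every compact locally homogeneous hypersymplectic or pseudo-hyperk\"ahler manifold is locally isomorphic to a nil-homogeneous space} (Theorem \ref{compact}). Completeness is not assumed.
\item[\riii] \emph{A hypersymplectic or pseudo-hyperk\"ahler Lie algebra is unimodular if and only if it is a twist of a nilpotent one} (Theorem \ref{lie}). The twist does not change the underlying geometry. In particular, every complete left-invariant hypersymplectic metric is isometric to a left-invariant one on a nilpotent group.
\item[\riv] \emph{There is a compact nilmanifold with an incomplete invariant hypersymplectic metric} (Theorem \ref{incomplete}). So the converse in \ri\ does not extend to all geodesics.
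\end{enumerate}

In \S 3 we show that every locally homogeneous structure is algebraic: the moment map identifies it locally with an orbit of a linear algebraic group $A$. The idea of describing hyperk\"ahler manifolds through the image of the three moment maps appears in \cite{J,X}. Our argument rests on the rigidity of twistor lines \cite{HKLR}, which we use in the form of a lemma of linear algebra.

In \S 4 we attach to each value of the twistor parameter an affine action of a subgroup of $A$. The main step is that, if infinitely many of these actions are transitive, then the unipotent radical of $A$ is transitive on the orbit. The results \ri--\riii\ are derived from this in \S 5 and \S 6, and \S 7 contains the examples.

The closest precedents for these statements concern flat manifolds. They are L.~Auslander's theorem on simply transitive affine groups \cite{Au}, the equivalence of completeness and unimodularity for flat pseudo-Riemannian Lie groups \cite{AM}, and the theorem of W.~Goldman and M.~Hirsch \cite{GH} that the algebraic hull of the holonomy of a compact affine manifold with parallel volume is transitive. Our proof of \rii\ applies the idea of \cite{GH} to each twistor parameter.

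Two questions are not settled here. The conclusion of \rii\ is local: we do not claim that the compact manifold is a quotient of its model, which for flat metrics would be a case of the Markus conjecture. Also, we do not know whether \ri\ holds for pseudo-hyperk\"ahler manifolds, where the null foliations have no real leaves.

\section{Preliminaries}

Manifolds are connected and have dimension $4n$. For a hypersymplectic structure $\{J,E,g\}$ we put, as in \cite{A},
\[ \omega_1=g(J\cdot,\cdot),\qquad \omega_2=g(E\cdot,\cdot),\qquad \omega_3=g(JE\cdot,\cdot). \]
For a pseudo-hyperk\"ahler structure, $\omega_1,\omega_2,\omega_3$ denote the three K\"ahler forms. The word \emph{structure} will cover both cases. The forms are parallel and determine the other tensors. An \emph{isomorphism} is a diffeomorphism which preserves each of them, and an \emph{infinitesimal automorphism} is a vector field which does so.

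We say that $M$ is \emph{locally homogeneous} if the infinitesimal automorphisms of its universal cover span every tangent space. This holds whenever $M$ is locally isomorphic to a space with a transitive Lie group of automorphisms.

Given a triple $p=(p_1,p_2,p_3)$ of elements of a vector space and $\zeta\in\CC$, we write
\begin{align*}
p(\zeta)&=\tfrac12(p_1+p_3)-\zeta p_2+\tfrac12\zeta^2(p_1-p_3) &&\text{(hypersymplectic case)},\\
p(\zeta)&=(p_2+ip_3)+2\zeta p_1-\zeta^2(p_2-ip_3) &&\text{(pseudo-hyperk\"ahler case)}.
\end{align*}
This identifies complex triples with polynomials of degree at most 2. A prime denotes the derivative in $\zeta$.

Let $T$ be a complexified tangent space. There are a complex symplectic vector space $(V,\sigma)$ of dimension $2n$ and an identification $T=V\oplus V$ such that
\begin{equation}\label{pencil}
\omega(\zeta)\big((u,v),(u_1,v_1)\big)=\sigma(u+\zeta v,\,u_1+\zeta v_1).
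\end{equation}
In the hypersymplectic case these are the formulae of \cite[\S 3]{A} for the $\omega_i$ in terms of $\omega_+$. For the other case see \cite{HKLR}; the signature plays no role.

The kernel of $\omega(\zeta)$ is the parallel distribution
\[ F_\zeta=\{(-\zeta v,v):v\in V\}, \]
and any two of these are complementary. We let $F_\infty$ be the kernel of the leading coefficient. A M\"obius change of the parameter shows that $\infty$ behaves like any other value. If $F_\zeta\cap\overline{F_\zeta}=0$, then $F_\zeta$ is the $(0,1)$-bundle of a complex structure; we call these complex structures \emph{compatible}.

In the hypersymplectic case, $F_\zeta$ is real for $\zeta\in\RR\cup\{\infty\}$ and defines a totally geodesic null foliation. The eigendistributions of $E$ are $F_\infty$ and $F_0$. Since the kernel of a closed form of constant rank is involutive, closedness of the $\omega_i$ already implies that $J$ and $E$ are integrable.

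\begin{defi}
A hypersymplectic manifold is \emph{leafwise complete} if every geodesic tangent to some $F_\zeta$, $\zeta\in\RR\cup\{\infty\}$, is defined on all of $\RR$.
\end{defi}

\begin{lem}\label{linear}
\ri\ The form $\omega'(\zeta)$ vanishes on $F_\zeta\times F_\zeta$ and gives a non degenerate pairing between $F_\zeta$ and $T/F_\zeta$.

\rii\ Let $\alpha(\zeta)\in T^*$ be a polynomial of degree at most $2$. If $\alpha(\zeta)$ vanishes on $F_\zeta$ for infinitely many $\zeta$, then there is $y\in T$ such that $\alpha(\zeta)=\omega(\zeta)(\cdot,y)$ for all $\zeta$.
\end{lem}

\begin{proof}
If $(u,v)\in F_\zeta$, then $\omega'(\zeta)((u,v),(u_1,v_1))=\sigma(v,u_1+\zeta v_1)$. This gives \ri.

For \rii, write $\alpha(\zeta)(u,v)=a(\zeta)(u)+b(\zeta)(v)$. The hypothesis gives $b(\zeta)=\zeta a(\zeta)$ identically, so $a$ has degree at most 1. Hence $a(\zeta)=\sigma(\cdot,u_1+\zeta v_1)$ for some $u_1,v_1\in V$, and we take $y=(u_1,v_1)$.
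\end{proof}

A \emph{Hamiltonian} of an infinitesimal automorphism $\xi$ is a triple of real functions $h=(h_1,h_2,h_3)$ with $dh_i=\omega_i(\xi,\cdot)$.

\begin{lem}\label{affine}
Let $h$ be a Hamiltonian on a hypersymplectic manifold, and let $\zeta\in\RR$. Along every geodesic $c(t)$ tangent to $F_\zeta$, the function $h(\zeta)$ is constant and $h'(\zeta)$ is an affine function of $t$.
\end{lem}

\begin{proof}
The first claim holds because $F_\zeta=\ker\omega(\zeta)$. Since $\xi$ preserves the parallel tensors $J$ and $E$, the endomorphism $\nabla\xi$ commutes with them, so it preserves $F_\zeta$. The second derivative of $h'(\zeta)$ along $c$ is $\omega'(\zeta)(\nabla_{\dot c}\xi,\dot c)$, which is zero by Lemma \ref{linear} \ri.
\end{proof}

We shall use the following facts about complex linear algebraic groups.
\begin{enumerate}
\item[(A1)] Let $A$ be the smallest algebraic subgroup of $\GL(W)$ whose Lie algebra $\ag$ contains a given Lie algebra $\g$. Then $A$ is connected and $[\ag,\ag]=[\g,\g]$ \cite[\S 7]{B}.
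\item[(A2)] A linear algebraic group, connected or not, is the semidirect product of a reductive subgroup and its unipotent radical. If the group is defined over $\RR$, the subgroup can be chosen so \cite{M}. An algebraic affine action of a reductive group has a fixed point, which can be chosen real if the action is defined over $\RR$.
\item[(A3)] In an algebraic representation of a unipotent group, the stabilizers are connected and the orbits are closed and isomorphic to affine spaces. The same holds for the group of real points in a real representation \cite[\S 3.1]{CoG}.
\item[(A4)] In a connected reductive group, a closed connected subgroup which lies in no proper parabolic subgroup is reductive. This is a theorem of Borel and Tits; see \cite[\S 30.3]{Hu}.
\end{enumerate}

\section{Homogeneous structures as algebraic orbits}

In this section and the next, $M$ is a simply connected manifold with a structure of either type, and $\g_\RR$ is a Lie algebra of infinitesimal automorphisms which spans every tangent space. It consists of Killing fields, so it is finite dimensional. We fix $o\in M$ and put $T=T_oM\otimes\CC$.

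The Hamiltonians of the elements of $\g_\RR$ form a real vector space of dimension $\dim\g_\RR+3$. Let $\Hc$ be its complexification, let $W=\Hc^*$, and let $\xi_h$ be the vector field with Hamiltonian $h\in\Hc$. The \emph{moment map} $\mu=(\mu_1,\mu_2,\mu_3):M\to W^3$ is defined by $\langle\mu_i(m),h\rangle=h_i(m)$. It takes real values, and
\begin{equation}\label{dmu}
\langle d\mu_i(y),h\rangle=\omega_i(\xi_h,y)
\end{equation}
for every tangent vector $y$. Hence $d\mu$ is injective on complexified tangent spaces, and the kernel of $d\mu(\zeta)$ is $F_\zeta$. The vectors $\mu_i(m)$, for all $i$ and $m$, span $W$.

Each $\xi\in\g_\RR$ acts on $\Hc$ by differentiation, and $\xi h$ is a Hamiltonian of $[\xi,\xi_h]$. Let $\rho(\xi)\in\mathfrak{gl}(W)$ be the transpose of this action. Then
\begin{equation}\label{equiv}
d\mu(\xi_m)=\rho(\xi)\mu(m),
\end{equation}
so $\rho$ is injective. It reverses brackets, as is usual for the vector fields of a left action. Let $\g\subset\mathfrak{gl}(W)$ be the complex span of its image. The linear map
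\[ \kappa:\Hc\longrightarrow\g,\qquad \kappa(h)=\rho(\xi_h), \]
is onto and $\g$-equivariant. Similarly, an automorphism $\gamma$ of $M$ which normalizes $\g_\RR$ induces $\rho(\gamma)\in\GL(W)$. We have $\mu\circ\gamma=\rho(\gamma)\mu$, and $\kappa$ is equivariant under $\rho(\gamma)$.

Let $A\subset\GL(W)$ be the smallest algebraic group whose Lie algebra $\ag$ contains $\g$. It is defined over $\RR$. Equivariance is a Zariski closed condition, so $\kappa$ is $A$-equivariant and $A$ normalizes $\g$. We put
\[ f=\mu(o),\qquad \Oc=A\cdot f\subset W^3. \]

\begin{thm}\label{algebraic}
With this notation, the following statements hold.
\begin{enumerate}
\item[\ri] We have $\ag f=\g f$. The orbit $\Oc$ has dimension $4n$, and $\mu$ is a local diffeomorphism from $M$ to $\Oc(\RR)$.
\item[\rii] The forms $\omega_i$ are the pull-backs of $A$-invariant algebraic $2$-forms on $\Oc$.
\item[\riii] If $\g_\RR$ consists of all infinitesimal automorphisms, then $\ag=\g$, and $\rho$ maps a subgroup of finite index of the automorphism group of $M$ into $A$.
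\end{enumerate}
\end{thm}

\begin{proof}
\ri\ Let $\ag_\zeta$ and $\g_\zeta$ be the annihilators of $f(\zeta)$ in $\ag$ and $\g$. By \eqref{equiv}, $\g_\zeta$ consists of the fields whose value at $o$ lies in $F_\zeta$. So $\g_\zeta+\g_\eta=\g$ whenever $\zeta\ne\eta$. We claim that
\begin{equation}\label{generic}
\ag=\g+\ag_\zeta\quad\text{for all but countably many }\zeta.
\end{equation}

Write $A/[A,A]=S\times\CC^k$ with $S$ a torus. If $\chi$ is a non trivial character of $A$, then $d\chi$ does not vanish on $\g$, by the minimality of $A$. Hence it vanishes on $\g_\zeta$ for at most one $\zeta$. There are countably many characters. So, outside a countable set of values of $\zeta$, no non trivial character is trivial on the connected stabilizer of $f(\zeta)$.

The image of this stabilizer in $S\times\CC^k$ is the product of a subtorus and a vector subspace, and it must therefore contain $S$. By (A1), the space $\g+\ag_\zeta$ contains $[\ag,\ag]$. Its image in the Lie algebra of $S\times\CC^k$ contains the Lie algebra of $S$, and every such subspace is algebraic. Thus $\g+\ag_\zeta$ is an algebraic subalgebra containing $\g$, and \eqref{generic} follows.

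Now let $a\in\ag$. For infinitely many $\zeta$ we have $af(\zeta)\in\g f(\zeta)$. By \eqref{dmu} and \eqref{equiv}, for these $\zeta$ the functional $af(\zeta)$ on $\Hc$ kills every $h$ with $\xi_h(o)\in F_\zeta$. Being polynomial in $\zeta$, it kills every $h$ with $\xi_h(o)=0$ for all $\zeta$. Therefore
\[ \langle af(\zeta),h\rangle=\alpha(\zeta)(\xi_h(o)), \]
where $\alpha(\zeta)\in T^*$ satisfies the hypothesis of Lemma \ref{linear} \rii. That lemma and \eqref{dmu} give $af=d\mu(y)$ for some $y\in T$. Hence $\ag f=d\mu(T)=\g f$, and $\dim\Oc=4n$.

Any point of $M$ is reached from $o$ by following finitely many integral curves of elements of $\g_\RR$. So $\mu(M)\subset\Oc(\RR)$ by \eqref{equiv}. Since $\mu$ is an immersion, it is a local diffeomorphism.

\rii\ As $A$ normalizes $\g$, we have $T_p\Oc=\g p$ for all $p\in\Oc$. For $v=(v_1,v_2,v_3)\in T_p\Oc$ and $h\in\Hc$, put
\begin{equation}\label{kks}
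\omega_i(\kappa(h)p,\,v)=\langle v_i,h\rangle.
\end{equation}
At the points of $\mu(M)$ this is \eqref{dmu}, so it defines a 2-form there. By the equivariance of $\kappa$, it defines an invariant 2-form on all of $\Oc$.

\riii\ Let $A^+$ consist of the elements of $\GL(W)$ which commute with $\kappa$ and preserve the closure of $\Oc$. This is an algebraic group defined over $\RR$. It contains $A$ as a normal subgroup, so it preserves the open $A$-orbit $\Oc$ in that closure. By \eqref{kks} it preserves the forms. It also contains $\rho(\gamma)$ for every automorphism $\gamma$, since $\rho(\gamma)$ normalizes $A$ and $\rho(\gamma)f\in\Oc$.

A real element $a$ of the Lie algebra of $A^+$ induces, through $\mu$, an infinitesimal automorphism $\xi$ of $M$. Then $a-\rho(\xi)$ kills all the vectors $\mu_i(m)$, so $a=\rho(\xi)$. Thus $A^+$ has Lie algebra $\g$. Its identity component is therefore $A$, which has finite index.
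\end{proof}

\section{Affine actions on the leaves}

Let $B\subset A$ be the stabilizer of $f$, and let $U$ be the unipotent radical of $A$. Their Lie algebras are $\bg$ and $\ug$. By Theorem \ref{algebraic} we may identify $\ag/\bg$ with $T$. For $\zeta\in\CC$ we define
\begin{gather*}
V_\zeta=\ag f(\zeta)\subset W,\qquad \Aa_\zeta=f'(\zeta)+V_\zeta,\\
P_\zeta=\{a\in A:\ af(\zeta)=f(\zeta),\ a\Aa_\zeta=\Aa_\zeta\}.
\end{gather*}
Thus $\Aa_\zeta$ is an affine space of dimension $2n$, on which the algebraic group $P_\zeta\supset B$ acts. We denote by $P_\zeta^0$ the identity component of $P_\zeta$.

\begin{lem}\label{orbit}
The Lie algebra $\pg_\zeta$ of $P_\zeta$ is $\ag_\zeta$, and $\pg_\zeta/\bg=F_\zeta$. The map $a\mapsto af'(\zeta)$ induces an isomorphism $\pg_\zeta/\bg\to V_\zeta$, so the orbit of $f'(\zeta)$ is open in $\Aa_\zeta$. Moreover, $P_\zeta$ acts on $V_\zeta$ with determinant $1$.
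\end{lem}

\begin{proof}
By \eqref{dmu}, $V_\zeta$ consists of the functionals $h\mapsto\alpha(\xi_h(o))$, where $\alpha\in T^*$ vanishes on $F_\zeta$. Let $a\in\ag$ and write $af=d\mu(y)$. Then $a\in\ag_\zeta$ if and only if $y\in F_\zeta$, and
\[ \langle af'(\zeta),h\rangle=\omega'(\zeta)(\xi_h(o),y). \]
By Lemma \ref{linear} \ri, the map $a\mapsto af'(\zeta)$ is an isomorphism from $\ag_\zeta/\bg$ onto $V_\zeta$. Since $\ag_\zeta$ also preserves $V_\zeta$, it preserves $\Aa_\zeta$.

Finally, $\omega(\zeta)$ induces on $V_\zeta\cong T/F_\zeta$ the symplectic form $(\kappa(h)f(\zeta),v)\mapsto\langle v,h\rangle$. It is invariant under $P_\zeta$ because $\kappa$ is equivariant.
\end{proof}

\begin{defi}
We say that $\zeta$ is \emph{full} if $P_\zeta$ acts transitively on $\Aa_\zeta$.
\end{defi}

Write $P_\zeta=L_\zeta\ltimes U_\zeta$ as in (A2), and let $c\in\Aa_\zeta$ be a point fixed by $L_\zeta$. By (A3), the orbit
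\begin{equation}\label{closedorbit}
Y_\zeta=P_\zeta\cdot c=U_\zeta\cdot c
\end{equation}
is a closed contractible complex submanifold of $\Aa_\zeta$. Clearly $\zeta$ is full if and only if $\dim Y_\zeta=2n$, and in that case $U_\zeta$ is already transitive.

The next result is the main step of the paper.

\begin{prop}\label{key}
If infinitely many values of $\zeta$ are full, then $U$ acts transitively on $\Oc$.
\end{prop}

\begin{proof}
We first show that only finitely many of the groups $P^0_\zeta$ lie in a proper parabolic subgroup of $A$. Suppose this is false. There are finitely many conjugacy classes of parabolic subgroups. So there is a flag variety $Z=A/Q$ of positive dimension on which $P_\zeta^0$ has a fixed point for infinitely many $\zeta$.

For $a\in\ag$, let $a^Z$ be the induced vector field on $Z$. The spaces $\pg_\zeta$ form an algebraic vector bundle over $\CC$. Hence
\[ \{(\zeta,z)\in\CC\times Z:\ a^Z(z)=0\text{ for all }a\in\pg_\zeta\} \]
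is an algebraic set, and one of its components dominates $\CC$. By generic smoothness, this set has a local holomorphic section $z(\zeta)$ near all but finitely many points of $\CC$. Choose such a point $\zeta_0$ which is full. Until the end of this step, all quantities are evaluated at $\zeta_0$ unless an argument is shown, and we abbreviate $f(\zeta_0)$, $f'(\zeta_0)$ to $f_0$, $f_0'$.

The group $P^0$ fixes $z$ and acts linearly on $T_zZ$. The linear map
\[ \pi:V_{\zeta_0}\longrightarrow T_zZ,\qquad \pi(af_0)=a^Z(z), \]
is well defined, onto and $P^0$-equivariant. Given $a\in\pg$, extend it to a holomorphic curve $a(\zeta)\in\pg_\zeta$. Differentiating the identities $a(\zeta)f(\zeta)=0$ and $a(\zeta)^Z(z(\zeta))=0$, we get
\[ af_0'=-a'f_0,\qquad a\cdot z'=-(a')^Z(z), \]
where the dot is the isotropy representation. Thus $\pi(af_0')=a\cdot z'$. It follows that the surjective affine map
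\[ \Aa_{\zeta_0}\longrightarrow T_zZ,\qquad f_0'+v\longmapsto z'+\pi(v), \]
is equivariant under $\pg$, and so under $P^0$. But $P^0$ is transitive on $\Aa_{\zeta_0}$, whereas it fixes the origin of $T_zZ\neq0$. This contradiction proves the first assertion.

Now let $\zeta$ be full and such that $P_\zeta^0$ lies in no proper parabolic subgroup. By (A4), the image of $P^0_\zeta$ in $A/U$ is reductive. The image of $U_\zeta$ is a connected normal unipotent subgroup of it, so $U_\zeta\subset U$. Since $U_\zeta$ is transitive on $\Aa_\zeta$, Lemma \ref{orbit} gives $\pg_\zeta\subset\bg+\ug$.

For two such values $\zeta\ne\eta$ we obtain $\ag=\pg_\zeta+\pg_\eta=\bg+\ug$. Hence the $U$-orbit of $f$ is open in $\Oc$. It is closed by (A3), and $\Oc$ is connected.
\end{proof}

We shall have three ways of verifying the hypothesis of this proposition. The first one uses geodesics.

\begin{lem}\label{realfull}
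If $M$ is hypersymplectic and leafwise complete, then every real $\zeta$ is full.
\end{lem}

\begin{proof}
Let $L$ be the leaf of $F_\zeta$ through $o$. Since $\mu(\zeta)$ is constant on $L$, the set $\mu(L)$ lies in the connected component of $f$ in $\{p\in\Oc:p(\zeta)=f(\zeta)\}$. This component is $P^0_\zeta\cdot f$. So $\mu'(\zeta)$ maps $L$ into the open orbit of $P_\zeta$ in $\Aa_\zeta$.

By Lemmas \ref{affine} and \ref{orbit}, $\mu'(\zeta)$ maps the complete geodesics of $L$ through $o$ onto all the real lines of $\Aa_\zeta$ through $f'(\zeta)$. Therefore the open orbit contains every real point of $\Aa_\zeta$. By (A2) we may take the point $c$ in \eqref{closedorbit} to be real. Then $Y_\zeta$ is the open orbit, and $\dim Y_\zeta=2n$.
\end{proof}

The other two use a volume form. Consider the bundle of affine spaces
\[ \Tc_\zeta=A\times_{P_\zeta}\Aa_\zeta\longrightarrow A/P_\zeta. \]
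Its total space is a connected complex manifold of dimension $4n$.

\begin{lem}\label{volume}
There is a nowhere vanishing $A$-invariant holomorphic $4n$-form $\nu$ on $\Tc_\zeta$. The equivariant map $s:\Oc\to\Tc_\zeta$ given by $s(af)=[a,f'(\zeta)]$ is a local biholomorphism, and $s^*\nu$ is a non zero constant multiple of $\omega_1^{2n}$.
\end{lem}

\begin{proof}
Both the tangent space of the base and the direction space of the fibre are isomorphic to $V_\zeta$ as $P_\zeta$-modules. By Lemma \ref{orbit} they carry invariant volume elements, whose product is $\nu$. The same lemma shows that $ds$ is invertible. Finally, two invariant forms of top degree on $\Oc$ are proportional.
\end{proof}

\section{Complete and compact locally homogeneous manifolds}

We begin by describing the model spaces.

\begin{prop}\label{model}
Suppose that $U$ is transitive on $\Oc$. Let $N=U(\RR)$ and $\Oc_0=N\cdot f$. Then $\Oc_0$ is a nil-homogeneous connected component of $\Oc(\RR)$, and $\mu:M\to\Oc_0$ is a local isomorphism. Moreover:
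\begin{enumerate}
\item[\ri] There is a diffeomorphism $\Oc_0\cong\RR^{4n}$ in which the metric and the three forms have polynomial coefficients.
\item[\rii] With any compatible complex structure, $\Oc_0$ is biholomorphic to $\CC^{2n}$.
\item[\riii] In the hypersymplectic case, $\Oc_0$ is leafwise complete and the exponential map of each leaf is bijective. For real $\zeta\ne\eta$, each leaf of $F_\zeta$ meets each leaf of $F_\eta$ exactly once.
\end{enumerate}
Every nil-homogeneous space is isomorphic to such an $\Oc_0$.
\end{prop}

\begin{proof}
All $N$-orbits in $\Oc(\RR)$ are open, so they are its connected components. By (A3), $\Oc$ is isomorphic over $\RR$ to an affine space, and $\Oc_0$ is its set of real points. Invariant tensors on $\Oc$ are regular, hence polynomial. This proves the first assertions and \ri.

We use the following consequence of (A3). An equivariant local diffeomorphism from a homogeneous space of a real unipotent group to a connected invariant submanifold of a representation is bijective. Indeed, its image is an orbit which is open and closed, and the stabilizers are connected.

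If $F_\zeta\cap\overline{F_\zeta}=0$, the map $p\mapsto p(\zeta)$ is a local biholomorphism from $\Oc_0$ to $U\cdot f(\zeta)\cong\CC^{2n}$. So it is bijective, which proves \rii.

In the hypersymplectic case let $\zeta$ be real. The fibres of $p\mapsto p(\zeta)$ are orbits of connected stabilizers, so they are the leaves of $F_\zeta$. The map $p\mapsto(p(\zeta),p(\eta))$ is a local diffeomorphism from $\Oc_0$ to $Nf(\zeta)\times Nf(\eta)$. Hence it is bijective, which is the last claim in \riii.

In the same way, using the group $N\cap P_\zeta$, we see that $p\mapsto p'(\zeta)$ is a diffeomorphism from the leaf through $f$ onto $\Aa_\zeta(\RR)$. By \eqref{kks}, the linear functions on $W$ give Hamiltonians on $\Oc_0$. So Lemma \ref{affine} shows that this diffeomorphism carries geodesics to affinely parametrized lines. This proves \riii.

Finally, let $M$ be nil-homogeneous, and take for $\g_\RR$ the fields of a transitive nilpotent group. They act trivially on the constant Hamiltonians and nilpotently on the quotient of $\Hc$ by the constants. So $A=U$. The equivariant map $\mu:M\to\Oc_0$ is a covering, hence an isomorphism.
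\end{proof}

\begin{thm}\label{complete}
A locally homogeneous hypersymplectic manifold is leafwise complete if and only if its universal cover is nil-homogeneous. In particular, the universal cover of a complete locally homogeneous hypersymplectic manifold is nil-homogeneous and diffeomorphic to $\RR^{4n}$.
\end{thm}

\begin{proof}
We may assume that $M$ is simply connected. If it is nil-homogeneous, it is leafwise complete by Proposition \ref{model}.

Conversely, suppose that $M$ is leafwise complete. By Lemma \ref{realfull} and Proposition \ref{key}, $U$ is transitive, so we have a local isomorphism $\mu:M\to\Oc_0$. It remains to see that $\mu$ is bijective.

For real vectors $u\in F_0$ and $v\in F_\infty$ at $o$, put
\[ e_M(u,v)=\exp_{\exp_o u}(\tau_uv), \]
where $\tau_u$ is parallel transport along $t\mapsto\exp_o tu$. This is defined for all $u$ and $v$. Define $e_{\Oc_0}$ in the same way, so that $\mu\circ e_M=e_{\Oc_0}$.

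By Proposition \ref{model} \riii, the map $e_{\Oc_0}$ is a continuous bijection. It is a homeomorphism by invariance of domain. Thus $e_M\circ e_{\Oc_0}^{-1}$ is a continuous section of the local homeomorphism $\mu$. Its image is open and closed in $M$, so $\mu$ is bijective.
\end{proof}

Next we replace completeness by compactness.

\begin{thm}\label{compact}
Every compact locally homogeneous hypersymplectic or pseudo-hyperk\"ahler manifold is locally isomorphic to a nil-homogeneous space.
\end{thm}

\begin{proof}
Write the manifold as $\Gamma\backslash M$ with $M$ simply connected, and take for $\g_\RR$ all the infinitesimal automorphisms of $M$. By Theorem \ref{algebraic} \riii, after passing to a finite cover we have $\rho(\Gamma)\subset A$. By Propositions \ref{key} and \ref{model}, it suffices to show that every $\zeta\in\CC$ is full.

The map $s_0=s\circ\mu:M\to\Tc_\zeta$ is $\Gamma$-equivariant, and so is its projection $q:M\to A/P_\zeta$. Consider the complex submanifold
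\[ \mathcal Y=A\times_{P_\zeta}Y_\zeta\subset\Tc_\zeta. \]
The pull-back $q^*\mathcal Y$ descends to a fibre bundle over $\Gamma\backslash M$ with contractible fibre $Y_\zeta$. This bundle has a smooth section. In other words, there is a smooth equivariant map $s_1:M\to\mathcal Y$ which covers $q$.

The fibres of $\Tc_\zeta$ are affine spaces, so $s_t=(1-t)s_0+ts_1$ is an equivariant homotopy. The form $\nu$ of Lemma \ref{volume} is invariant. It is also closed, being holomorphic of top degree. Its pull-back by the homotopy descends to $(\Gamma\backslash M)\times[0,1]$, and Stokes' theorem gives
\[ \int_{\Gamma\backslash M}s_1^*\nu=\int_{\Gamma\backslash M}s_0^*\nu. \]
The right-hand side is a non zero multiple of $\int\omega_1^{2n}$, so it is not zero. Hence $\nu$ does not restrict to zero on $\mathcal Y$. This forces $\dim_\CC\mathcal Y=4n$, that is, $\dim Y_\zeta=2n$.
\end{proof}

\begin{cor}
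A manifold as in Theorem \ref{compact} has infinite fundamental group, and the rational Chern classes of its compatible complex structures vanish. In particular, its Euler characteristic and its signature are zero.
\end{cor}

\begin{proof}
The universal cover $M$ has a local diffeomorphism to $\RR^{4n}$, so it is not compact.

For the Chern classes we may pass to the finite cover used above. Since $U$ is transitive, $B$ maps onto $A/U$ with unipotent kernel. This kernel acts trivially on the composition factors of the $B$-module $F_\zeta$, so these factors extend to representations of $A$. Hence the bundle $F_\zeta$ on $\Gamma\backslash M$ has a filtration whose quotients are flat, and its rational Chern classes vanish. The $(0,1)$-bundle of a compatible complex structure is one of the $F_\zeta$.
\end{proof}

\section{Unimodular hypersymplectic Lie algebras}

We now specialize to left-invariant structures. The following operation is a modification in the sense familiar from solvmanifolds \cite{GW}; see also \cite{CG} for the pseudo-K\"ahler case.

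\begin{defi}
Let $\ngo$ be a nilpotent Lie algebra with a hypersymplectic or pseudo-hyperk\"ahler structure. Let $\delta:\ngo\to\Der(\ngo)$ be a linear map such that
\begin{enumerate}
\item[(a)] the derivations $\delta(x)$ are semisimple, commute with each other and annihilate $\omega_1,\omega_2,\omega_3$;
\item[(b)] $\delta([x,y])=\delta(\delta(x)y)=0$ for all $x,y\in\ngo$.
\end{enumerate}
The \emph{twist} $\ngo_\delta$ is the vector space $\ngo$, with the same three forms and the bracket
\[ [x,y]_\delta=[x,y]+\delta(x)y-\delta(y)x. \]
\end{defi}

By (b), the graph of $\delta$ contains the commutator ideal of $\ngo\rtimes\delta(\ngo)$. So it is an ideal, and $[\cdot,\cdot]_\delta$ is its Lie bracket. The new terms in $d\omega_i(x,y,z)$ add up to the cyclic sum of
\[ -\omega_i(\delta(x)y,z)-\omega_i(y,\delta(x)z), \]
which is zero by (a). Thus $\ngo_\delta$ carries a structure of the same type as $\ngo$.

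\begin{thm}\label{lie}
Let $G$ be a simply connected Lie group with a left-invariant hypersymplectic or pseudo-hyperk\"ahler structure. The following statements are equivalent:
\begin{enumerate}
\item[\ri] $G$ is unimodular;
\item[\rii] the Lie algebra of $G$, with its structure, is a twist $\ngo_\delta$ of a nilpotent one.
\end{enumerate}
If they hold, then $G$ is isomorphic, as a manifold with structure, to a nilpotent Lie group with a left-invariant structure. In the hypersymplectic case they are also equivalent to
\begin{enumerate}
\item[\riii] $G$ is leafwise complete.
\end{enumerate}
\end{thm}

\begin{proof}
Assume \rii. Since the graph of $\delta$ contains the commutator ideal of $\ngo\rtimes\delta(\ngo)$, the trace of $\ad_x$ on $\ngo_\delta$ can be computed in that semidirect product. It equals $\tr\delta(x)$, which vanishes because $\delta(x)$ annihilates $\omega_1$. So \rii\ implies \ri.

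For the other implications, take $M=G$, and let $\g_\RR$ be the right-invariant vector fields. Then $\g$ is the complexified Lie algebra of $G$, and $\ag=\g\oplus\bg$ as vector spaces.

We claim that each of \ri\ and \riii\ implies that $U$ is transitive on $\Oc$. For \riii\ this follows from Lemma \ref{realfull} and Proposition \ref{key}. Assume \ri, and let $x_1,\dots,x_{4n}$ be a basis of $\g$, viewed as vector fields on $\Tc_\zeta$. The group $A$ acts on $\bigwedge^{4n}\g$ by a character whose differential vanishes on $\g$, so this character is trivial. Hence the function $\nu(x_1,\dots,x_{4n})$ is $A$-invariant. It is a non zero constant on the open orbit $s(\Oc)$, and therefore on all of $\Tc_\zeta$. So all $A$-orbits in $\Tc_\zeta$ are open, and there is only one. This means that $\zeta$ is full, and Proposition \ref{key} applies.

Suppose from now on that $U$ is transitive, so that $\ag=\ug+\bg$. By (A1), $\bg\cong\ag/\g$ is abelian. Hence $A/U$ is a torus, and $\ag=\tg\oplus\ug$, where $\tg$ is the Lie algebra of a maximal torus. As in the proof of \eqref{generic}, the subalgebra $\g+\tg$ is algebraic, so it equals $\ag$. This gives $\dim\ug\le4n$, and therefore $\ag=\ug\oplus\bg$.

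It follows that the identity component of $B$ embeds in $A/U$, so it is a torus. Thus $\bg$ acts on $\ug$ by commuting semisimple derivations. They annihilate the three forms of $\ug\cong T_f\Oc$, because $B$ fixes $f$.

The subalgebra $\g$ is complementary to $\bg$, so it is the graph of a linear map $\delta:\ug\to\bg$, defined over $\RR$. Condition (b) holds because
\[ [\ag,\ag]\subset\g\cap\ug=\ker\delta. \]
The elements $x$ and $x+\delta(x)$ define the same tangent vector at $f$. So the Lie algebra of $G$, with its structure, is the twist $\ngo_\delta$ of $\ngo=\ug(\RR)$. This is \rii.

Finally, $N=U(\RR)$ acts simply transitively on $\Oc_0$. The group $G$ acts on $\Oc_0$ with open orbits, hence transitively. So $\mu:G\to\Oc_0\cong N$ is a covering, and thus an isomorphism of structures. In the hypersymplectic case, Proposition \ref{model} now gives \riii.
\end{proof}

\begin{cor}\label{corlie}
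Let $G$ be as in Theorem \ref{lie}. Suppose that $G$ has a lattice, or that the structure is hypersymplectic and complete. Then $G$ is isometric to a nilpotent Lie group with a left-invariant metric, and it is biholomorphic to $\CC^{2n}$ for each compatible complex structure.
\end{cor}

\begin{proof}
A group with a lattice is unimodular. Now apply Theorem \ref{lie} and Proposition \ref{model} \rii.
\end{proof}

\begin{rem}
In dimension 4, Theorem \ref{lie} explains why all the metrics found in \cite{A} on the two non unimodular groups are incomplete. The solvability of unimodular symplectic Lie algebras was already known \cite{LM}. The last statement of Corollary \ref{corlie} holds for every left-invariant complex structure on a nilpotent group \cite{HRSTW}, but it fails for general complex structures on solvable groups with lattices \cite{K}.
\end{rem}

\section{Two examples of hypersymplectic metrics}

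\subsection{A nil-homogeneous space which is not a group}

On $\RR^4$, put $\theta=dz+w^2dy$ and
\[ \omega(\zeta)=(dx+\zeta\theta)\wedge(dy+\zeta\,dw). \]
The coefficients are closed, so they define a hypersymplectic structure. Up to a constant factor, its metric is
\[ g=dx\,dw-dy\,dz-w^2dy^2, \]
a well-known non flat symmetric metric. It is complete, since $y$ and $w$ are affine along geodesics and $x$ and $z$ are then found by integration. The fields
\[ \partial_x,\quad\partial_y,\quad\partial_z,\quad\partial_w-y^2\partial_x-2yw\,\partial_z \]
preserve $\omega(\zeta)$ and generate a transitive nilpotent Lie algebra of dimension 5.

By \cite{A}, complete left-invariant hypersymplectic metrics in dimension 4 are flat. So no group of automorphisms is simply transitive here. The isotropy allowed in Theorem \ref{complete} is therefore necessary.

\subsection{An incomplete compact nilmanifold}

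The metrics on nilpotent groups in \cite{A,AD,BGL} are complete. We show that this is not a general fact.

\begin{thm}\label{incomplete}
There is a $76$-dimensional nilpotent Lie group with a lattice and a left-invariant hypersymplectic structure whose metric is not geodesically complete.
\end{thm}

\begin{proof}
Put $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,-1)$. Choose anticommuting integer $2\times2$ matrices $j_1,j_2$ and $j_3=j_1j_2$ with $j_i^2=-\epsilon_i$. Note that $j_1j_2j_3=1$.

Let $\Lambda$ be the exterior algebra on $e_1,e_2,e_3$, and let $l_a$ and $r_a$ be left and right multiplication by $e_a$. Then
\[ l_al_b=-l_bl_a,\qquad l_ar_b=r_bl_a,\qquad r_ar_b=-l_al_b. \]
On $R=\Lambda\otimes\RR^2\otimes\RR^2$, let $j_i$ act on the second factor, and let $k_i$ be the same matrix acting on the third.

Give $\wg=R\oplus R^*$ the metric $g(v+\phi,v_1+\phi_1)=\phi(v_1)+\phi_1(v)$. An operator $C$ on $R$ extends to the skew-symmetric operator $\widehat C=C\oplus(-C^t)$ on $\wg$. The operators $J_i=\widehat{j_i}$ satisfy the same relations as the $j_i$. We define
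\[ L_a=\widehat{l_a},\qquad S_{ai}=L_aJ_i,\qquad K_{ai}=\widehat{r_ak_i},\qquad D_{ai}=S_{ai}+K_{ai}. \]
The $L_a$ anticommute with each other, have square zero and commute with the $J_i$. Hence the $S_{ai}$ are symmetric. The $K_{ai}$ commute with all the $L_b$ and $J_m$. Moreover,
\[ [S_{ai},S_{bm}]=-2\epsilon_i\delta_{im}L_aL_b,\qquad [K_{ai},K_{bm}]=2\epsilon_i\delta_{im}L_aL_b. \]
So the nine operators $D_{ai}$ commute. They are nilpotent, since they raise the degree in $R$ and lower it in $R^*$. They annihilate the 2-forms $\alpha_b=g(L_b\cdot,\cdot)$, because $S_{ai}$ is symmetric and anticommutes with $L_b$. For $\omega_m=g(J_m\cdot,\cdot)$ we get
\begin{equation}\label{dh}
\omega_m(D_{ai}w,w_1)+\omega_m(w,D_{ai}w_1)=-2\epsilon_i\delta_{im}\,\alpha_a(w,w_1).
\end{equation}

Let $\qg$ be the free module over the algebra of the $J_i$ on three generators $z_1,z_2,z_3$. It has the basis $z_a$, $b_{ai}=J_iz_a$. We declare this basis orthogonal, with $g(z_a,z_a)=\epsilon_a$ and $g(b_{ai},b_{ai})=\epsilon_a\epsilon_i$. On the orthogonal sum $\ngo=\qg\oplus\wg$, of dimension $12+64$, put $J=J_1$ and $E=J_2$. The non zero brackets are
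\[ [b_{ai},w]=D_{ai}w,\qquad [w,w_1]=2\sum_a\epsilon_a\,\alpha_a(w,w_1)\,z_a\qquad(w,w_1\in\wg). \]
The Jacobi identity holds because the $D_{ai}$ commute and annihilate the $\alpha_b$. The Lie algebra is nilpotent and has integer structure constants. So its simply connected group has a lattice, by Malcev's theorem.

We have $\omega_m(\qg,\wg)=0$, $\omega_m(z_a,z_b)=0$ and $\omega_m(z_b,b_{ai})=\epsilon_a\epsilon_i\delta_{ab}\delta_{im}$. Hence $d\omega_m$ can only be non zero on triples $(b_{ai},w,w_1)$. There, by \eqref{dh}, its value is
\[ 2\epsilon_i\delta_{im}\alpha_a(w,w_1)-2\epsilon_i\delta_{im}\alpha_a(w,w_1)=0. \]
Thus the structure is hypersymplectic.

The velocities of geodesics correspond to the curves $x(t)$ in $\ngo$ such that $g(\dot x,y)=g([x,y],x)$ for all $y\in\ngo$. Put $S=\sum_aS_{aa}$ and $K=\sum_aK_{aa}$. We look for a solution of the form
\[ x(t)=\dot s(t)\,(b_{11}+b_{22}+b_{33})+w(t),\qquad w(t)=e^{s(t)(S-K)}(v+\phi), \]
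where $v\in R$ has degree 0 and $\phi\in R^*$ vanishes in degrees less than 3. The equation holds for $y=z_a$ and for $y\in\wg$, whatever $s$ is. For $y=b_{ai}$ it reads
\begin{equation}\label{newton}
\ddot s\,\delta_{ai}=-g(S_{ai}w,w)=-2\,\phi\big(e^{sS}S_{ai}e^{sS}v\big).
\end{equation}
Here we have used that $e^{-sK}$ is an isometry which commutes with every $S_{bm}$.

Only the terms of degree 3 contribute to \eqref{newton}. Let $(a,b,c)$ be a cyclic permutation of $(1,2,3)$, and put $\ell=l_1l_2l_3$. On $R$ these terms are
\[ \frac{s^2}2\big(S^2S_{ai}+2SS_{ai}S+S_{ai}S^2\big)
=s^2\,\ell\,\big(j_bj_cj_i-j_bj_ij_c+j_cj_ij_b+j_ij_bj_c\big). \]
The last bracket equals $4$ if $i=a$, and it vanishes if $i=b$ or $i=c$. So \eqref{newton} reduces to
\[ \ddot s=-8\,\phi(\ell v)\,s^2. \]
Choose $v$ and $\phi$ with $\phi(\ell v)=-3/4$. Then $s(t)=(1-t)^{-2}$ is a solution, and $x(t)$ is unbounded as $t\to1$. Hence the metric is incomplete, both on the group and on its compact quotients.
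\end{proof}

\end{document}
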